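# A direct proof that restricted supercuspidal characters are motivic near the identity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cluckers, Cunningham, Gordon and Spice proved that, near the identity, the characters of restricted supercuspidal representations of symplectic and split orthogonal groups are given by one motivic exponential function with a residue-field parameter. We give a short proof. Starting from the inducing datum, two applications of one cancellation lemma turn the character into a single exponential integral over an explicit compact set. The parameter is read off from the characteristic polynomial. No results on orbital integrals, character expansions or transfer between fields are used.

## 1. Introduction

Let $G$ be $\mathrm{Sp}_n$ ($n$ even) or split $\mathrm{SO}_n$ ($n\ge3$), with Lie algebra $\mathfrak g$. Let $K$ be a non-archimedean local field of any characteristic. It has ring of integers $\mathcal O$, uniformizer $\varpi$, and residue field $k$ of order $q$ and characteristic $p$. We also write $G$ and $\mathfrak g$ for the $K$-points.

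An irreducible supercuspidal representation $\pi$ has a distribution character $\Theta_\pi$, a character function $\theta_\pi$ on the regular semisimple set, and a formal degree $\deg\pi$. Two representations of depth $r$ are *$r$-equivalent* if their character functions agree on $G_r^{\rm reg}$, the regular part of the Moy–Prasad domain $G_r$. Restricted representations are recalled in §2.2. "Motivic" means "constructible motivic" in the sense of [CL1, CL2], and we use the same symbol for a motivic function and its specialization to $K$.

The following statement combines the two main theorems of [CCGS, §2.8].

**Theorem.** *There is an integer $M$, depending only on $G$, with the following property. For every $r>0$ there are a set $\mathcal B_r$ definable in the language of rings, a positive motivic function $Q_r$ on $\mathcal B_r$, and a motivic exponential function $F_r$ on $\mathcal B_r\times G_{0+}^{\rm reg}$, such that the following hold whenever $p>M$.*

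1. *There is a bijection $\pi\mapsto b(\pi)$ from the $r$-equivalence classes of restricted representations of minimal depth $r$ onto $\mathcal B_r(k)$. For these representations, $r$-equivalence preserves formal degree and coincides with the definable $r$-equivalence of* [CCGS].
2. *For every such $\pi$ we have $Q_r(b(\pi))>0$ and*
$$\frac{\theta_\pi(g)}{\deg\pi}=\frac{F_r(b(\pi),g)}{Q_r(b(\pi))}\qquad(g\in G_r^{\rm reg}).$$
3. *For every motivic family $f=(f_a)$ of test functions supported in $G_r^{\rm reg}$, there is a motivic exponential function $F_r^f$ such that*
$$\frac{\Theta_\pi(f_a)}{\deg\pi}=\frac{F^f_r(b(\pi),a)}{Q_r(b(\pi))}$$
*once $p$ also exceeds a bound depending on the family. In particular, $\Theta_\pi(f_a)$ is a constructible exponential function of $a$.*

### Previous work

The proof in [CCGS] has three stages.

- The Murnaghan–Kirillov formula [Mu, AD, KM, AS] turns the character into the Fourier transform of an orbital integral.
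- The orbital integrals are parametrized. This uses the Cunningham–Hales theory of good orbital integrals [CH], Waldspurger's classification of orbits [W], a Kostant section, and definability results of Gordon and Hales [GH].
- The Weyl integration formula shows that the distribution is motivic. The function is then recovered from Korman's local constancy theorem [Ko], a definable family of balls, and a transfer between characteristics.

The shortest route I know through later work uses the theorem of Cluckers, Gordon and Halupczok [CGH2] that Fourier transforms of orbital integrals are motivic exponential functions. That theorem builds on Huntsinger's appendix to [AD]. It replaces the third stage but leaves the first two.

To recover the parameter from $\theta_\pi$, one also needs to know that $\theta_\pi$ determines $\Theta_\pi$ on $G_r$. This follows from local integrability of characters. See [HC] in characteristic zero, [CGH2] in large characteristic, and Tsai [T] for a recent short deduction from local character expansions.

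### What is new

The theorem is due to [CCGS]. What is new is the proof, which uses none of the results just listed. Its centre is the formula
$$\frac{\theta_\pi(\mathsf e(Y))}{\deg\pi}=\int_{\{h\in G\,:\ \operatorname{ord}(h^{-1}\Gamma h)\ge-N(Y)\}}\Lambda\big(\operatorname{tr}(h^{-1}\Gamma h\,Y)\big)\,dh .$$
Here $\Gamma$ is the element attached to $\pi$, $\mathsf e$ is the Cayley transform, $\Lambda$ is an additive character, and $N(Y)$ is explicit. The domain is compact and definable, so the right side is motivic by closure under integration.

The outside inputs, stated in §2, are the shape of the inducing datum, quantifier elimination, and closure of motivic functions under integration. Sections 3–6 are elementary. They hold for every odd $p>n$, in both characteristics at once.

Several ideas are borrowed. Cancellation on small compact subgroups goes back to Howe and Harish-Chandra, and Step 1 of Proposition 4 follows the method of [Mu, AD]. Describing orbits by hermitian lines is classical [Mi, W]. The reduced characteristic polynomial, the Pfaffian, and averaging over a fibre of the parameter map come from [CH, CCGS].

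## 2. Notation and inputs

Assume from now on that $p$ is odd and $p>n$. Extend $\operatorname{ord}$ to $\bar K$, and fix compatible powers $\varpi^t\in\bar K$ for $t\in\mathbb Q$. For a vector or matrix, $\operatorname{ord}$ is the least valuation of an entry.

Let $\Lambda$ be the additive character of [CCGS]. It is trivial on $\varpi\mathcal O$ and nontrivial on $\mathcal O$. Haar measures on $G$ and $\mathfrak g$ come from invariant volume forms over $\mathbb Z[1/2]$.

### 2.1. Filtrations

The group $G$ preserves $\langle u,v\rangle={}^tuJv$, where $J$ is antidiagonal with entries $\pm1$. Put $\delta=1$ in the symplectic case and $\delta=0$ in the orthogonal case. If $X^*$ denotes the adjoint, then $\mathfrak g=\{X:X^*=-X\}$. We identify $\mathfrak g$ with its dual by the trace form.

Let $\mathsf e(Y)=(1+Y)(1-Y)^{-1}$. Let $D(Y)=\prod_\alpha\alpha(Y)$ be the Weyl discriminant, the product being over all roots.

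Call $x\in\mathbb R^n$ a *standard point* if $x_i+x_{n+1-i}=0$ and $|x_i|\le\frac12$ for all $i$. These are points of the standard apartment, and every point of the building is conjugate to one of them. For vectors and matrices over $\bar K$, define $w=w_x$ by
$$w(v)=\min_i(\operatorname{ord}v_i+x_i),\qquad w(X)=\min_{i,j}(\operatorname{ord}X_{ij}+x_i-x_j).$$
The Moy–Prasad filtrations have the usual matrix description (see [L]):
$$\mathfrak g_{x,t}=\{Y\in\mathfrak g:w(Y)\ge t\},\qquad G_{x,t}=\{g\in G:w(g-1)\ge t\}=\mathsf e(\mathfrak g_{x,t})\quad(t>0).$$
The set $\mathfrak g_r$ is the union of the conjugates of all the $\mathfrak g_{x,r}$. We have $G_r=\mathsf e(\mathfrak g_r)$ and $G_r^{\rm reg}=\mathsf e(\mathfrak g_r^{\rm reg})$.

The following properties are immediate.

- $w$ is Galois invariant, $w(XY)\ge w(X)+w(Y)$, $w(Xv)\ge w(X)+w(v)$, and $w(X^*)=w(X)$.
- $|w(X)-\operatorname{ord}X|\le1$, and $w_0=\operatorname{ord}$.
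- The eigenvalues of $X$ have valuation at least $w(X)$. So the eigenvalues of an element of $\mathfrak g_r$ have valuation at least $r$.
- $\operatorname{ord}\langle u,v\rangle\ge w(u)+w(v)$. For given $v\neq0$, equality holds for some basis vector $u$.
- For rational $x$, the change of basis $\operatorname{diag}(\varpi^{x_i})\in G(\bar K)$ turns $w$ into $\operatorname{ord}$.

For nonzero $B\in\mathfrak g$,
$$\text{there is } Z\in\mathfrak g\text{ with }\operatorname{tr}(BZ)=1\text{ and }w(Z)\ge-w(B).\tag{1}$$
Indeed, let the entry $B_{ij}$ attain $w(B)$, put $Z_0=B_{ij}^{-1}E_{ji}$ with $E_{ji}$ a matrix unit, and take $Z=\frac12(Z_0-Z_0^*)$. The same works over $\bar K$. It follows that
$$Z\mapsto\Lambda(\operatorname{tr}BZ)\text{ is trivial on }\mathfrak g_{x,t}\iff w(B)>-t.\tag{2}$$

### 2.2. The representations

Let $R_r$ be the set of $\Gamma\in\mathfrak g$ such that:

- any two of the $n$ eigenvalues differ by an element of valuation exactly $-r$;
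- each eigenvalue $\lambda$ is Galois conjugate to $-\lambda$.

Every root value is a difference of eigenvalues, and every difference of eigenvalues is a root value or twice an eigenvalue. So the first condition says that $\Gamma$ is restricted of depth $-r$ in the sense of [CCGS]. The second says that its centralizer $T$ is anisotropic. The set $R_r$ is empty unless $n!\,r\in\mathbb Z$.

Since $p>n$, the torus $T$ is tame. It therefore determines a point $x$ of the building, and $\Gamma\in\mathfrak g_{x,-r}$. This point is rational, being the barycentre of a Galois orbit of vertices over a splitting field. We call $\Gamma$ *normalized* if $x$ is standard. This can always be arranged by conjugation.

Put $\psi(Y)=\Lambda(\operatorname{tr}\Gamma Y)$. By the definitions in [CCGS, §2.6], the restricted representations of minimal depth $r$ are those attached by Yu's construction to pairs $(T,\phi)$. Here $T$ is the centralizer of some $\Gamma\in R_r$, and $\phi$ is a character of $T$ with $\phi\circ\mathsf e=\psi$ on $\operatorname{Lie}(T)_r$. Every $\Gamma\in R_r$ occurs, because a character of $T_r$ extends to the compact abelian group $T$.

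We use only the following description of the resulting irreducible representation [A; Y, §4]:
$$\pi=\text{c-Ind}_H^G\,\rho,\qquad H=T\,G_{x,r/2},\qquad \rho(\mathsf e(Z))=\psi(Z)\cdot\mathrm{id}\quad(Z\in\mathfrak g_{x,r}),\tag{3}$$
where $\dim\rho$ depends only on $T$ and $r$. Hence $\deg\pi=\dim\rho/\operatorname{vol}H$ is a rational number depending only on $T$ and $r$.

### 2.3. Motivic functions

"Definable" refers to the Denef–Pas language with a constant for $\varpi$. Motivic exponential functions form a ring that is stable under definable substitutions. It contains the indicator functions of definable sets, and $\Lambda\circ f$ for every definable $K$-valued function $f$. We use two general theorems. Each holds for $p$ larger than a bound depending only on the formulas involved.

**(QE)** A definable subset of $\mathbb Z\times k^l$ is a finite union of products of a Presburger set and a set definable in the language of rings ([P]; [CL1, §2.1]).

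**(Int)** If $f(s,z)$ is a motivic exponential function, with $z$ in $G$ or $\mathfrak g$, then some motivic exponential function of $s$ equals $\int f(s,z)\,dz$ whenever this integral converges absolutely ([CL2, CGH1]; this form is stated in [CGH3, §2.5]). If the members of a definable family of subsets of $\mathfrak g$ lie in balls about $0$ of definable radius, then their volumes form a positive motivic function [CL1].

## 3. Three lemmas

In this section $x$ is a rational standard point and $w=w_x$. The first lemma says that an almost nilpotent element cannot almost commute with a regular semisimple one.

**Lemma 1.** *Let $A,B\in\mathfrak g(\bar K)$, with $A$ regular semisimple, $w(A)\ge0$ and $w(B)=0$. Put $d=\operatorname{ord}D(A)$. If all eigenvalues of $B$ have valuation $>2nd$, then $w([A,B])\le2nd$.*

*Proof.* The operator $\Pi=\prod_\alpha(\alpha(A)-\operatorname{ad}A)$ does not decrease $w$. It kills the root spaces, so it is $D(A)$ times the orthogonal projection onto the Cartan subalgebra containing $A$. By (1), choose $Z$ with $w(Z)\ge0$ and $\operatorname{tr}(BZ)=1$. The matrices $B'=\Pi B$ and $Z'=\Pi Z$ commute.

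Write $\equiv$ for congruence modulo terms with $w>2nd$, and suppose $[A,B]\equiv0$. Then $B'\equiv D(A)B$. Also $B^n\equiv0$ by Cayley–Hamilton. Hence $(B'Z')^n=B'^nZ'^n\equiv0$. So the eigenvalues of $B'Z'$, and therefore its trace, have valuation $>2d$. But
$$\operatorname{tr}(B'Z')=D(A)\operatorname{tr}(B'Z)\equiv D(A)^2$$
has valuation $2d$, a contradiction. ∎

**Lemma 2 (cancellation).** *Let $X,Y\in\mathfrak g$ and $t>0$ satisfy*
$$w([X,Y])\le-t,\qquad 2t+w(X)+w(Y)>0.$$
*Then there is a nontrivial character $\chi$ of $G_{x,t}$ such that*
$$\Lambda(\operatorname{tr}XuYu^{-1})=\chi(u)\,\Lambda(\operatorname{tr}XY)\qquad(u\in G_{x,t}).$$

*Proof.* We have $uYu^{-1}=Y+[u-1,Y]u^{-1}$. By the second inequality, dropping the final factor $u^{-1}$ does not change the value of $\Lambda$. So the formula holds with
$$\chi(u)=\Lambda\big(\operatorname{tr}\,(u-1)[Y,X]\big).$$
By the same inequality, this depends only on $u-1$ modulo terms with $w\ge2t$. Modulo such terms, $uu'-1\equiv(u-1)+(u'-1)$ and $\mathsf e(Z)-1\equiv2Z$. So $\chi$ is a character, and it is nontrivial by (2) and the first inequality. ∎

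For $\Gamma\in R_r$, let
$$P_\lambda=\prod_{\mu\ne\lambda}\frac{\Gamma-\mu}{\lambda-\mu}\tag{4}$$
be the projector onto the $\lambda$-eigenline. It satisfies $P_\lambda^*=P_{-\lambda}$.

**Lemma 3.** *Let $\Gamma\in R_r$ with $w(\Gamma)\ge-r$. Then $w(P_\lambda)\ge0$, and*
$$2w(v)=\min_\lambda\operatorname{ord}\langle v,P_\lambda v\rangle\qquad(v\in K^n),\tag{5}$$
$$2w(h)\ge(n-1)\big(w(h^{-1}\Gamma h)+r\big)\qquad(h\in G).\tag{6}$$

*Proof.* Each factor in (4) has $w\ge0$. This gives the first claim and the inequality $\le$ in (5).

Let $v\ne0$. Since $v=\sum P_\lambda v$, some $\lambda$ has $w(P_\lambda v)=w(v)$. Choose $u\neq0$ with
$$\operatorname{ord}\langle u,P_\lambda v\rangle=w(u)+w(v).$$
Replacing $u$ by $P_{-\lambda}u$ preserves the left side and does not decrease the right side, so equality persists. By scaling, it holds for every nonzero $u$ in the $(-\lambda)$-eigenline. Take $u=P_{-\lambda}v$. This is a Galois conjugate of $P_\lambda v$, so $w(u)=w(v)$. This proves (5).

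Put $X=h^{-1}\Gamma h$. Its eigenvalues show that $w(X)\le-r$, so (4) gives $w(h^{-1}P_\lambda h)\ge(n-1)(w(X)+r)$. By (5),
$$2w(hv)=\min_\lambda\operatorname{ord}\langle v,h^{-1}P_\lambda h\,v\rangle\ge2w(v)+(n-1)(w(X)+r).$$
Letting $v$ run over the standard basis gives (6). ∎

## 4. The character formula

For $Y\in\mathfrak g^{\rm reg}$, put
$$y=\operatorname{ord}Y,\qquad d=\operatorname{ord}D(\varpi^{-y}Y)\ge0,\qquad N(Y)=\max(r,y)+4nd,\qquad m(Y)=n(N(Y)+1).$$
For $\Gamma\in R_r$, define
$$C=\{h\in G:\operatorname{ord}(h^{-1}\Gamma h)\ge-N(Y)\},\qquad \Phi_r(\Gamma,Y)=\int_C\Lambda\big(\operatorname{tr}(h^{-1}\Gamma h\,Y)\big)\,dh .$$
Conjugating $\Gamma$ only translates $h$. So assume that $\Gamma$ is normalized, with point $x$, and let $w=w_x$.

The compact open sets $\Omega_m=\{h\in G:w(h)\ge-m\}$ exhaust $G$. By (6),
$$C\subset\Omega_{m(Y)}.\tag{7}$$
In particular $C$ is compact. Let $\dot\psi$ equal $\psi$ on $\mathfrak g_{x,r}$ and $0$ elsewhere, and put
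$$I_m(Y)=\int_{\Omega_m}\dot\psi(hYh^{-1})\,dh .$$

**Proposition 4.** *Let $\pi$ be attached to $\Gamma$. For $Y\in\mathfrak g_r^{\rm reg}$ and $m\ge m(Y)$,*
$$\frac{\theta_\pi(\mathsf e(Y))}{\deg\pi}=I_m(Y)=\Phi_r(\Gamma,Y).$$

*Proof.* Let $c=\operatorname{tr}\rho/\dim\rho$ on $H$, extended by zero to $G$. Since $T$ is compact, each $\tau\in T$ has the form $\sum\tau_\lambda P_\lambda$ with units $\tau_\lambda$. So $w\ge0$ on $H$, and $H\Omega_m=\Omega_m$.

*Step 1. For all $Y\in\mathfrak g_r$ and all $m$,*
$$\int_{\Omega_m}c(\mathsf e(hYh^{-1}))\,dh=I_m(Y)=\int_{\Omega_m}\psi(hYh^{-1})\,dh.\tag{8}$$

Write $Y'=hYh^{-1}$, and partition $\Omega_m$ according to $s=w(Y')$. Where $s\ge r$, the three integrands agree by (3).

Fix $s<r$ and put $t=r-s$. The corresponding piece is a union of cosets $G_{x,t}h$, and $\dot\psi(Y')=0$ on it. We show that the two outer integrals vanish on each coset.

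Apply Lemma 1 with $A=\varpi^r\Gamma$, whose discriminant is a unit, and $B=\varpi^{-s}Y'$. It gives $w([\Gamma,Y'])\le-t$. Also $2t+w(\Gamma)+s\ge t>0$. So Lemma 2 gives
$$\psi(uY'u^{-1})=\chi(u)\psi(Y')\qquad(u\in G_{x,t})$$
with $\chi$ nontrivial. This handles the right-hand integral.

For the left-hand integral, suppose first that $s>0$. The element $Z=uY'u^{-1}-Y'$ lies in $\mathfrak g_{x,r}$, and $\psi(Z)=\chi(u)$. The identity
$$\mathsf e(Y'+Z)-\mathsf e(Y')=2(1-Y'-Z)^{-1}Z(1-Y')^{-1}$$
shows that $\mathsf e(Y'+Z)=\mathsf e(Y')\mathsf e(Z')$ with $w(Z'-Z)>r$. By (3), $c(\mathsf e(uY'u^{-1}))=\chi(u)\,c(\mathsf e(Y'))$, so the integral over the coset vanishes.

If $s\le0$, the integrand itself vanishes, because $\mathsf e(Y')\notin H$. Otherwise $\mathsf e(Y')$ would be congruent to some $\tau\in T$ modulo terms with $w>0$. Comparing characteristic polynomials would give $\operatorname{ord}(\tau_\lambda-1)>0$ for all $\lambda$. Then $w(\mathsf e(Y')-1)>0$, and hence $s>0$.

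*Step 2. For $Y\in\mathfrak g_r^{\rm reg}$ and $m\ge m(Y)$, we have $I_m(Y)=\Phi_r(\Gamma,Y)$.*

By (7) and (8), it suffices to show that $\psi(hYh^{-1})$ integrates to zero over $\Omega_m\setminus C$. We use Lemmas 1 and 2 again, now at the point $0$ and with the roles of $\Gamma$ and $Y$ exchanged.

Write $X=h^{-1}\Gamma h$, and partition $\Omega_m\setminus C$ according to the integer $j=-\operatorname{ord}X>N(Y)$. Put $t=j-y-2nd\ge1$. Since $w\ge0$ on $G_{0,1}$, each piece is a union of cosets $hG_{0,t}$.

The eigenvalues of $B=\varpi^jX$ have valuation at least $j-r>2nd$. So Lemma 1 with $A=\varpi^{-y}Y$ gives $\operatorname{ord}[X,Y]\le-t$. Moreover
$$2t+\operatorname{ord}X+\operatorname{ord}Y=j-y-4nd>0.$$
The integrand at $hu$ is $\Lambda(\operatorname{tr}XuYu^{-1})$. By Lemma 2, its integral over $u\in G_{0,t}$ is zero.

*Step 3.* Let $f\in C_c^\infty(G_r^{\rm reg})$. The space of $\pi$ is a direct sum indexed by $H\backslash G$, and $\pi(f)$ has finite rank. Summing the traces of its diagonal blocks gives the Frobenius formula
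$$\Theta_\pi(f)=\deg\pi\int_Gf(g)\int_{\Omega_m}c(hgh^{-1})\,dh\,dg\qquad(m\text{ large}).$$
Write $g=\mathsf e(Y)$. The function $m(Y)$ is locally constant, hence bounded on the support of $f$. By Steps 1 and 2, for large $m$ the inner integral equals $I_m(Y)=\Phi_r(\Gamma,Y)$ on that support. This function of $Y$ is locally constant, because each $I_m$ is. The proposition follows. ∎

## 5. The parameter

Let $\Gamma\in R_r$, and let $\lambda$ be a nonzero eigenvalue. The field $E=K(\lambda)$ is quadratic over $E_0=K(\lambda^2)$, with conjugation $\lambda\mapsto-\lambda$.

Let $V_\lambda\subset K^n$ be the kernel of the minimal polynomial of $\lambda$ evaluated at $\Gamma$. It is a line over $E$, with $\lambda$ acting as $\Gamma$. The space $K^n$ is the orthogonal sum of $\ker\Gamma$ and the $V_\lambda$, one for each Galois orbit.

For $u,v\in K^n$, put
$$\beta_\lambda(u,v)=\lambda^{-\delta}\langle u,P_\lambda v\rangle\in E.$$
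This depends only on the components of $u$ and $v$ in $V_\lambda$. Since $P_\lambda^*=P_{-\lambda}$, it is a hermitian form on that line, and
$$\langle u,v\rangle=\operatorname{Tr}_{E/K}\big(\lambda^\delta\beta_\lambda(u,v)\big)\qquad(u,v\in V_\lambda).\tag{9}$$
Norms from $E$ have index $2$ in $E_0^\times$. So a hermitian line is determined up to isometry by whether it represents $1$. Call $\lambda$ *positive* if $\beta_\lambda(v,v)=1$ for some $v\in K^n$. This property is Galois invariant.

Define $\nu(\Gamma)$ to be the following triple, where a bar denotes reduction:
$$\prod_{\lambda}\big(z-\overline{\varpi^r\lambda}\big),\qquad\prod_{\lambda\text{ positive}}\big(z-\overline{\varpi^r\lambda}\big),\qquad\operatorname{ac}\operatorname{Pf}(J\Gamma).$$
The last entry, the angular component of the Pfaffian, is used only for even orthogonal groups. Otherwise it is $0$.

Both polynomials lie in $k[z]$. Indeed, they arise from the polynomials $\prod(z-\lambda)=\sum_ic_iz^{l-i}\in K[z]$ by the rule
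$$c_i\mapsto\operatorname{ac}(c_i)\ \text{ if }\operatorname{ord}c_i=-ir,\qquad c_i\mapsto0\ \text{ otherwise}.\tag{10}$$
Listing coefficients, we obtain a conjugation-invariant map $\nu:R_r\to k^{2n+3}$.

**Proposition 5.** *Let $\Gamma\in R_r$ be normalized, with point $x$, and let $w=w_x$.*

(a) *If $\Gamma'\in\mathfrak g$ and $w(\Gamma'-\Gamma)>-r$, then $\Gamma'\in R_r$ and $\nu(\Gamma')=\nu(\Gamma)$.*

(b) *If $\Gamma'\in R_r$ and $\nu(\Gamma')=\nu(\Gamma)$, then $\Gamma'$ is $G$-conjugate to an element $\Gamma''$ that has the same centralizer as $\Gamma$ and satisfies $w(\Gamma''-\Gamma)>-r$.*

*Proof.* In both cases, the characteristic polynomials of $\varpi^r\Gamma$ and $\varpi^r\Gamma'$ have the same reduction, and this reduction has distinct roots. So there is a unique matching $\lambda\mapsto\lambda'$ of eigenvalues with $\operatorname{ord}(\lambda-\lambda')>-r$. By uniqueness, it commutes with the Galois action and with negation. Hence $\Gamma'\in R_r$, and $\lambda$ and $\lambda'$ give the same extension $E/E_0$.

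(a) In the even orthogonal case, $\operatorname{Pf}(J\,\cdot)$ is an invariant polynomial with integer coefficients. So $\operatorname{Pf}(J\varpi^r\Gamma)$ and $\operatorname{Pf}(J\varpi^r\Gamma')$ are congruent units, and the third entries of $\nu$ agree.

Let $\lambda$ be positive, and take $v\in V_\lambda$ with $\langle v,P_\lambda v\rangle=\lambda^\delta$. By (5), $2w(v)=\operatorname{ord}\lambda^\delta$. By (4), $w(P'_{\lambda'}-P_\lambda)>0$. Therefore $\beta'_{\lambda'}(v,v)$ is a unit of $E_0$ with reduction $1$. Such a unit is a square, hence a norm, so $\lambda'$ is positive. The converse follows by symmetry.

(b) Put $\Gamma''=\sum_\lambda\lambda'P_\lambda$. It is Galois invariant and skew-adjoint, so it lies in $\mathfrak g$. It has the same centralizer as $\Gamma$, and $w(\Gamma''-\Gamma)>-r$. By (a), $\nu(\Gamma'')=\nu(\Gamma)=\nu(\Gamma')$.

Thus $\Gamma''$ and $\Gamma'$ have the same eigenvalues and the same positive eigenvalues. Their hermitian lines are therefore isometric. By (9), these isometries preserve $\langle\ ,\ \rangle$. Their sum extends to an isometry $g$ of $K^n$; for odd $n$, Witt's theorem supplies the remaining line. Then $g\Gamma''g^{-1}=\Gamma'$.

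It remains to arrange $\det g=1$. In the symplectic case this is automatic. For odd $n$, replace $g$ by $-g$ if necessary. In the even orthogonal case, $\operatorname{Pf}(J\Gamma')=\det(g)\operatorname{Pf}(J\Gamma'')$, so equality of angular components forces $\det g=1$. ∎

## 6. The parameter classifies the characters

We need to integrate across the singular set. Keep the notation of §4, and put $L=\mathfrak g(\mathcal O)$ and $U=G(\mathcal O)$. Since $r>0$, the lattice $L$ contains $\mathfrak g_{x',r}$ for every standard point $x'$.

**Lemma 6.** *The function $\sup_m|I_m|$ is integrable on $L\cap\mathfrak g_r$.*

*Proof.* The constants $c_1,c_2,c_3$ below depend only on $G$, $K$ and $r$. The singular set has measure zero. Let $Y\in L\cap\mathfrak g_r$ with $\operatorname{ord}D(Y)=\ell<\infty$. Then $y\le\ell$ and $d\le\ell$, so $m(Y)+1\le c_1(\ell+1)$. Since $I_m(Y)$ is constant for $m\ge m(Y)$,
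$$\sup_m|I_m(Y)|\le\operatorname{vol}\{h:\operatorname{ord}h\ge-c_1(\ell+1),\ hYh^{-1}\in L\}.$$
Use the Cartan decomposition $G=\bigcup UaU$, where $a$ is diagonal with powers of $\varpi$ as entries. Put $L_a=L\cap a^{-1}La$. Our integral is then at most
$$\sum_{\ell\ge0}\ \sum_{\operatorname{ord}a\ge-c_1(\ell+1)}\operatorname{vol}(UaU)\,\operatorname{vol}\{Y\in L_a:\operatorname{ord}D(Y)\ge\ell\}.\tag{11}$$

We have $\operatorname{vol}(UaU)=\operatorname{vol}(U)^2/\operatorname{vol}(U\cap a^{-1}Ua)$. The group $U\cap a^{-1}Ua$ contains $\mathsf e(\varpi L_a)$, and $\mathsf e$ preserves measure on $\varpi L$. Hence $\operatorname{vol}(UaU)\operatorname{vol}(L_a)\le c_2$.

Every $L_a$ contains $Y_0=\operatorname{diag}(n-1,n-3,\dots,1-n)$, and $D(Y_0)$ is a unit. Let $\kappa=\deg D$. Then $D(Y+zY_0)$ is a polynomial in $z$ of degree $\kappa$ with unit leading coefficient. It has valuation at least $\ell$ only if $z$ is within $q^{-\ell/\kappa}$ of one of its roots. Averaging over $z\in\mathcal O$ gives
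$$\operatorname{vol}\{Y\in L_a:\operatorname{ord}D(Y)\ge\ell\}\le\kappa\,q^{-\ell/\kappa}\operatorname{vol}(L_a).$$
So (11) is at most $c_3\sum_\ell(\ell+1)^nq^{-\ell/\kappa}<\infty$. ∎

**Proposition 7.** *Let $\pi,\pi'$ be attached to $\Gamma,\Gamma'\in R_r$. They are $r$-equivalent if and only if $\nu(\Gamma)=\nu(\Gamma')$. In that case $\deg\pi=\deg\pi'$.*

*Proof.* Normalize $\Gamma$, with point $x$.

Suppose $\nu(\Gamma)=\nu(\Gamma')$. Conjugate the datum of $\pi'$ so that $\Gamma'$ is the element $\Gamma''$ of Proposition 5(b). The two data then have the same torus, hence the same point and the same formal degree. By (2), they have the same function $\dot\psi$, and so the same $I_m$. Proposition 4 gives $r$-equivalence.

For the converse, normalize $\Gamma'$ as well, with its own point, and mark its objects with primes. By (8),
$$I'_m(Y)=\int_{\Omega'_m}\Lambda\big(\operatorname{tr}(h^{-1}\Gamma'h\,Y)\big)\,dh\qquad(Y\in\mathfrak g_r).$$
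Multiply by $\overline{\psi(Y)}$, integrate over $\mathfrak g_{x,r}$ using (2), and let $m\to\infty$. Proposition 4, Lemma 6 and dominated convergence give
$$\int_{\mathfrak g_{x,r}}\theta_{\pi'}(\mathsf e(Y))\,\overline{\psi(Y)}\,dY=\deg\pi'\cdot\operatorname{vol}(\mathfrak g_{x,r})\cdot\operatorname{vol}\{h\in G:w_x(h^{-1}\Gamma'h-\Gamma)>-r\}.$$
For $(\pi',\Gamma')=(\pi,\Gamma)$ the right side is positive. The left side depends only on the $r$-equivalence class of $\pi'$. So if $\pi'$ is $r$-equivalent to $\pi$, the set on the right is nonempty. Proposition 5(a) then gives $\nu(\Gamma')=\nu(\Gamma)$. ∎

## 7. Proof of the Theorem

If $n!\,r\notin\mathbb Z$, take $\mathcal B_r=\emptyset$. Otherwise treat $n!\,r$ as an integer variable in every formula. The constructions for parts 1 and 2 then use (QE) and (Int) only finitely many times, so one bound $M$ serves for all $r$.

**Definability.** Let $f_\Gamma(z)=\sum c_iz^{n-i}$ be the characteristic polynomial of $\Gamma$. Then $\Gamma\in R_r$ exactly when:

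- $\operatorname{ord}c_i\ge-ir$ for all $i$;
- the discriminant of $f_\Gamma$ has valuation $-n(n-1)r$;
- every monic irreducible factor of $f_\Gamma$ other than $z$ is even.

The adjugate matrix satisfies $\operatorname{adj}(\lambda-\Gamma)=f_\Gamma'(\lambda)P_\lambda$. So the roots of an even irreducible factor are positive exactly when that factor divides
$$\langle v,\operatorname{adj}(z-\Gamma)v\rangle-z^\delta f_\Gamma'(z)$$
for some $v\in K^n$. All of these are first-order conditions, because the degrees are bounded. With (10), they show that $R_r$ and $\nu$ are definable.

**Part 1.** Let $\mathcal B_r$ be the image of $\nu$. By (QE), it is definable in the language of rings. Put $b(\pi)=\nu(\Gamma)$. By Proposition 7, this map is well defined and injective on $r$-equivalence classes, and the formal degree is constant on each class. The map is surjective because every $\Gamma\in R_r$ is attached to a representation.

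Definable $r$-equivalence in [CCGS] asks that $\Theta_\pi$ and $\Theta_{\pi'}$ agree on a motivic family of test functions supported in $G_r^{\rm reg}$. On each member of a definable compact exhaustion, this family must span a dense subspace for the sup norm. Characters are bounded on compact subsets of the regular set, so this implies $r$-equivalence.

For the converse we need one such family. For fixed $r$, the standard points give finitely many groups $G_{x,r}$, each defined by fixed valuation inequalities. So $G_r^{\rm reg}$ is definable, and likewise $G_{0+}^{\rm reg}$. The indicator functions of the cosets $gG_{0,j}\subset G_r^{\rm reg}$, $j\ge1$, form a motivic family. They span the test functions on every compact open subset of $G_r^{\rm reg}$. Bounding $-\operatorname{ord}g$ and $\operatorname{ord}D(\mathsf e^{-1}g)$ gives the exhaustion.

**Part 2.** The set $C$ of §4 is compact and definable in $(r,\Gamma,Y)$. By (Int), $\Phi_r(\Gamma,Y)$ is a motivic exponential function. For $b\in\mathcal B_r(k)$, put
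$$S_{r,b}=\{\Gamma\in R_r:\nu(\Gamma)=b,\ \operatorname{ord}\Gamma\ge-r-1\}.$$
This is a definable family of bounded sets. Each contains a normalized element and, by Proposition 5(a), a neighbourhood of that element. So
$$Q_r(b)=\operatorname{vol}S_{r,b}$$
is a positive motivic function with nonzero values.

Let $F_r(b,g)$ be the motivic exponential function that (Int) attaches to
$$\int_{S_{r,b}}\Phi_r(\Gamma,\mathsf e^{-1}(g))\,d\Gamma .$$
Let $g\in G_r^{\rm reg}$ and $b=b(\pi)$. By Propositions 4 and 7, the integrand is the constant $\theta_\pi(g)/\deg\pi$. Hence $F_r(b,g)=Q_r(b)\,\theta_\pi(g)/\deg\pi$.

**Part 3.** Let $F_r^f(b,a)$ be the function that (Int) attaches to $\int_Gf_a(g)F_r(b,g)\,dg$. By part 2, for $b=b(\pi)$ this integral converges absolutely and equals $Q_r(b)\,\Theta_\pi(f_a)/\deg\pi$. The last assertion follows because $\deg\pi/Q_r(b)$ is a rational number independent of $a$. ∎
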